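\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\F}{\mathcal F}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\R}{\mathbb R}

\title{Amplification of Completely Bounded Operators\\ by Matrices and a Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neufang proved that every completely bounded map on $\M$, normal or not, has a canonical amplification to $\M\ot\N$ when $\M$ and $\N$ are von Neumann algebras, or dual operator spaces one of which has property $S_\sigma$. We give a short, self-contained proof of the full theorem. The map is applied to the entries of an operator matrix, and a trace computation with two projections shows that the result lies in $\M\ot\N$. The only theorem on von Neumann algebras that the proof uses is the bicommutant theorem. We also shorten the proof of Neufang's algebraic characterization of normality and weaken its hypotheses.
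\end{abstract}

\section{Introduction}

The aim of this note is to prove Neufang's amplification theorem \cite[Thm.~3.1]{N} by elementary means. The theorem gives a meaning to $\Phi\otimes\id$ on $\M\ot\N$ for an arbitrary completely bounded map $\Phi$ on $\M$. Since $\Phi$ need not be normal, one cannot extend from elementary tensors by continuity.

The proof in \cite{N} assembles a preadjoint of the amplification from the identity
\[
(\M\ot\N)_*=\M_*\widehat\otimes\N_*
\]
of Effros and Ruan \cite{ER90,R}. The quickest argument known to us uses the dual identity $\M\ot\N=\CB(\N_*,\M)$ and lets $\Phi$ act by composition. There the work lies in the identity itself, which has two layers (see \cite[\S7.2]{ER} or \cite[\S2]{LTT}). Operator space duality identifies $\CB(\N_*,\M)$ with the Fubini product of $\M$ and $\N$. For von Neumann algebras, Tomiyama's slice map theorem \cite{To} then identifies the Fubini product with $\M\ot\N$. This last result is a form of Tomita's commutation theorem $(\M\ot\N)'=\M'\ot\N'$, whose standard elementary proof is due to Rieffel and van Daele \cite{RvD}.

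We assume none of these results. We define the amplification entry by entry, as was done for $\N=\B(K)$ in \cite{EK,ER88,MNW}. The one real difficulty is to see that the operator $x$ so obtained belongs to $\M\ot\N$. For von Neumann algebras this means that $x$ commutes with every $y\in(\M\ot\N)'$. Our main observation is that, for self-adjoint $x$ and $y$, the expectation of $xy-yx$ in a product vector is a multiple of the trace of a real-linear operator which maps each of two subspaces into the other. This trace vanishes, like that of an off-diagonal block matrix.

The simplifications are the following.
\begin{itemize}
\item[(a)] No calculus of projective tensor products or complete quotient maps is needed, and no extension or decomposition theorem for completely bounded maps.
\item[(b)] One short lemma on traces replaces the commutation theorem. Cyclic vectors, density lemmas for real subspaces and modular theory do not occur.
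\item[(c)] All properties of the amplification follow from one norm estimate and one identity for slices.
\end{itemize}

Section 2 fixes the notation, and Section 3 contains the whole proof. Section 4 compares it with earlier arguments and records what is borrowed from them. Section 5 treats the characterization of normality in \cite[Thm.~5.4]{N}.

\section{Preliminaries and basic definitions}

As in \cite{N}, dual operator spaces are realized as $w^*$-closed subspaces $\M\subseteq\B(H)$ and $\N\subseteq\B(K)$, which we take to be non-zero. Their preduals consist of the restrictions of normal functionals. The space $\M\ot\N$ is the $w^*$-closed span of the elementary tensors in $\B(H\otimes K)$. The Hilbert spaces may have any dimension. Inner products $(\cdot|\cdot)$ are linear in the first variable, and $\omega_{\eta,\zeta}$ is the functional $b\mapsto(b\eta|\zeta)$.

The space $\CB(\M)$ has the matrix norms given by $M_n(\CB(\M))=\CB(\M,M_n(\M))$. Its standard predual is the norm-closed span, in $\CB(\M)^*$, of the functionals $\Phi\mapsto\langle\Phi(S),\rho\rangle$ with $S\in\M$ and $\rho\in\M_*$.

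For $u\in\B(H\otimes K)$, $\rho\in\B(H)_*$ and $\tau\in\B(K)_*$, the slices $L_\tau(u)\in\B(H)$ and $R_\rho(u)\in\B(K)$ are defined by
\begin{equation}\label{slice}
\langle L_\tau(u),\rho\rangle=\langle u,\rho\otimes\tau\rangle=\langle R_\rho(u),\tau\rangle .
\end{equation}
Slice maps are normal, and $\|L_\tau(u)\|\le\|\tau\|\,\|u\|$. The functionals $\rho\otimes\tau$ span a norm-dense subspace of $\B(H\otimes K)_*$, so an operator is determined by its left slices. The \emph{Fubini product} is
\[
\F(\M,\N)=\{u: L_\tau(u)\in\M \text{ and } R_\rho(u)\in\N \text{ for all }\rho,\tau\}.
\]
It contains $\M\ot\N$. By \eqref{slice}, for $u\in\F(\M,\N)$ the slice $L_\tau(u)$ depends only on $\tau|_\N$. By definition \cite{K}, $\M$ has \emph{property $S_\sigma$} if $\F(\M,\N)=\M\ot\N$ for every $\N$.

We fix an orthonormal basis $(e_j)$ of $K$. The matrix entries of $u$ are then the slices $u_{jk}=L_{\omega_{e_k,e_j}}(u)$. A matrix over $\B(H)$ represents a bounded operator exactly when its finite principal submatrices are uniformly bounded, and its norm is the supremum of theirs.

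The following terminology comes from \cite{N}.

\begin{definition}
The pair $(\M,\N)$ is \emph{admissible} if both members are von Neumann algebras, or if both are dual operator spaces and one has property $S_\sigma$. An \emph{amplification} is a linear map $\chi:\CB(\M)\to\CB(\M\ot\N)$ such that
\begin{itemize}
\item[\rm(AAC)] $\chi(\Phi)(S\otimes T)=\Phi(S)\otimes T$ for all $\Phi\in\CB(\M)$, $S\in\M$, $T\in\N$;
\item[\rm(i)] $\chi$ is completely isometric;
\item[\rm(ii)] $\chi$ is multiplicative;
\item[\rm(iii)] $\chi$ is $w^*$-$w^*$-continuous;
\item[\rm(iv)] $\chi(\Phi)$ is normal whenever $\Phi$ is.
\end{itemize}
\end{definition}

\section{The main construction}

\begin{theorem}[Neufang]\label{main}
Every admissible pair $(\M,\N)$ has an amplification $\chi$, given by
\begin{equation}\label{formula}
\langle\chi(\Phi)(u),\rho\otimes\tau\rangle=\langle\Phi(L_\tau(u)),\rho\rangle
\end{equation}
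for $\Phi\in\CB(\M)$, $u\in\M\ot\N$, $\rho\in\M_*$ and $\tau\in\N_*$.
\end{theorem}

We begin with the lemma on traces.

\begin{lemma}\label{trace}
Let $E$ and $F$ be closed subspaces of a real Hilbert space, and let $A$ be a trace class operator with $AE\subseteq F$ and $AF\subseteq E$. Suppose that $(A\zeta|\zeta)=0$ whenever $\zeta\in E\cap F$ or $\zeta\in E^\perp\cap F^\perp$. Then $\Tr A=0$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the orthogonal projections onto $E$ and $F$, so that $(1-q)Ap=0=(1-p)Aq$. The positive operator
\[
r=(p-q)^2=p(1-q)+q(1-p)
\]
commutes with $p$, since $pr=p-pqp=rp$, and likewise with $q$. So does $g=(r+\varepsilon)^{-1}$ for $\varepsilon>0$. Hence
\[
\Tr(Arg)=\Tr\big((1-q)Apg\big)+\Tr\big((1-p)Aqg\big)=0 .
\]
As $\varepsilon\to0$, the contractions $rg$ converge strongly to $1-e$, where $e$ is the projection onto
\[
\ker r=\ker(p-q)=(E\cap F)\oplus(E^\perp\cap F^\perp).
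\]
Thus $\Tr A=\Tr(Ae)$. Computed in orthonormal bases of the two summands, this trace is $0$.
\end{proof}

The lemma gives a direct proof of Tomiyama's slice map theorem.

\begin{proposition}\label{fubini}
If $(\M,\N)$ is admissible, then $\F(\M,\N)=\M\ot\N$.
\end{proposition}

\begin{proof}
If one of the spaces has property $S_\sigma$, this is the definition, after flipping $H\otimes K$ if necessary. So let $\M$ and $\N$ be von Neumann algebras.

By the bicommutant theorem, we must show that each $x\in\F(\M,\N)$ commutes with each $y\in(\M\ot\N)'$. Both spaces are closed under adjoints, so we may take $x$ and $y$ self-adjoint. Slicing the relations $[y,a\otimes1]=0=[y,1\otimes b]$, for $a\in\M$ and $b\in\N$, gives $y\in\F(\M',\N')$. It suffices to prove that
\begin{equation}\label{real}
\big(y(\xi\otimes\eta)\,\big|\,x(\xi\otimes\eta)\big)\in\R
\qquad(\xi\in H,\ \eta\in K).
\end{equation}
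Indeed, this says that $((xy-yx)(\xi\otimes\eta)|\xi\otimes\eta)=0$, and polarizing first in $\xi$ and then in $\eta$ gives $xy=yx$.

Fix $\xi$ and $\eta$. For $z\in\{x,y\}$, $\zeta\in K$ and $\alpha\in H$, put
\[
z_\zeta=L_{\omega_{\eta,\zeta}}(z),\qquad z^\alpha=R_{\omega_{\alpha,\alpha}}(z).
\]
The operators $x_\zeta\in\M$ and $y_\zeta\in\M'$ depend continuously and conjugate-linearly on $\zeta$. The operators $x^\alpha\in\N$ and $y^\alpha\in\N'$ are self-adjoint. By \eqref{slice},
\begin{align}
(z_\zeta\alpha|\alpha)&=(z^\alpha\eta|\zeta),\label{swap}\\
z(\xi\otimes\eta)&=\textstyle\sum_j z_{e_j}\xi\otimes e_j .\label{expand}
\end{align}

Regard $H$ and $K$ as real Hilbert spaces under $(\cdot|\cdot)_\R=\operatorname{Re}(\cdot|\cdot)$. Let
\[
E=\overline{\{b\eta: b=b^*\in\N\}},\qquad F=iE ,
\]
so that the real orthogonal complements satisfy $F^\perp=iE^\perp$. For $\zeta\in E$ the number $(y^\alpha\eta|\zeta)$ is real, because $by^\alpha$ is self-adjoint when $b=b^*\in\N$. For $\zeta\in E^\perp$ the number $(x^\alpha\eta|\zeta)$ is purely imaginary, because $x^\alpha\eta\in E$. By \eqref{swap} this gives the first line below, and multiplying $\zeta$ by $i$ gives the second:
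\begin{equation}\label{table}
\begin{aligned}
y_\zeta^*&=y_\zeta&&(\zeta\in E),&\qquad x_\zeta^*&=-x_\zeta&&(\zeta\in E^\perp),\\
y_\zeta^*&=-y_\zeta&&(\zeta\in F),&\qquad x_\zeta^*&=x_\zeta&&(\zeta\in F^\perp).
\end{aligned}
\end{equation}

The vectors $e_j$ and $ie_j$ form a real orthonormal basis of $K$. By \eqref{expand}, the real-linear maps $X\zeta=x_\zeta\xi$ and $Y\zeta=-iy_\zeta\xi$ from $K$ to $H$ are Hilbert--Schmidt. So $A=X^{t}Y$ is of trace class, where $X^t$ is the real adjoint. It satisfies
\begin{equation}\label{form}
(A\zeta|\zeta')_\R=\operatorname{Im}(y_\zeta\xi|x_{\zeta'}\xi).
\end{equation}
The vectors $e_j$ and $ie_j$ contribute equally to its trace, so \eqref{expand} gives
\[
\Tr A=2\sum_j\operatorname{Im}(y_{e_j}\xi|x_{e_j}\xi)
=2\operatorname{Im}\big(y(\xi\otimes\eta)\,\big|\,x(\xi\otimes\eta)\big).
\]

The operators $y_\zeta$ and $x_{\zeta'}$ commute. Hence \eqref{form} vanishes if both are self-adjoint or both are skew-adjoint. By \eqref{table}, this happens for $(\zeta,\zeta')$ in $E\times F^\perp$ and in $F\times E^\perp$. Thus $AE\subseteq F$ and $AF\subseteq E$. Again by \eqref{table}, $y_\zeta=0$ for $\zeta\in E\cap F$ and $x_\zeta=0$ for $\zeta\in E^\perp\cap F^\perp$. In either case $(A\zeta|\zeta)_\R=0$. Lemma \ref{trace} now gives $\Tr A=0$, which is \eqref{real}.
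\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi=[\Phi_{ab}]\in\CB(\M,M_n(\M))$ and $u=[u^{cd}]\in M_m(\M\ot\N)$. If $j$ and $k$ range over a finite set, the definition of the completely bounded norm gives
\begin{equation}\label{estimate}
\big\|[\Phi_{ab}(u^{cd}_{jk})]_{(a,c,j),(b,d,k)}\big\|
\le\|\Phi\|_{\rm cb}\,\big\|[u^{cd}_{jk}]_{(c,j),(d,k)}\big\|
\le\|\Phi\|_{\rm cb}\,\|u\|.
\end{equation}
By the case $n=m=1$, we may define
\[
\chi(\Phi)(u)=[\Phi(u_{jk})]_{j,k}\in\B(H\otimes K)
\qquad(\Phi\in\CB(\M),\ u\in\M\ot\N).
\]
This is linear in $\Phi$ and in $u$, and
\begin{equation}\label{key}
L_\tau(\chi(\Phi)(u))=\Phi(L_\tau(u))\qquad(\tau\in\B(K)_*).
\end{equation}
Indeed, both sides are linear and norm-continuous in $\tau$. They agree on the functionals $\omega_{e_k,e_j}$, whose span is norm-dense in $\B(K)_*$.

By \eqref{key}, the left slices of $v=\chi(\Phi)(u)$ lie in $\M$. If $\tau$ annihilates $\N$, then $L_\tau(u)=0$, hence $L_\tau(v)=0$, and so $\tau$ annihilates every $R_\rho(v)$. As $\N$ is $w^*$-closed, the right slices of $v$ lie in $\N$. Proposition \ref{fubini} yields $v\in\M\ot\N$. By \eqref{estimate}, $\chi$ is therefore a complete contraction from $\CB(\M)$ to $\CB(\M\ot\N)$. Formula \eqref{formula} restates \eqref{key}, and shows that $\chi$ does not depend on the basis.

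(AAC) The entries of $S\otimes T$ are $(Te_k|e_j)S$, and $\Phi$ maps them to those of $\Phi(S)\otimes T$.

(i) Choose $T\in\N$ of norm one. The map $S\mapsto S\otimes T$ is completely isometric, so (AAC) gives $\|[\chi(\Phi_{ab})]\|_{\rm cb}\ge\|[\Phi_{ab}]\|_{\rm cb}$. The reverse inequality was shown above.

(ii) By \eqref{key}, $L_\tau\chi(\Phi)\chi(\Psi)=\Phi\Psi L_\tau=L_\tau\chi(\Phi\Psi)$ for every $\tau$.

(iii) For $\omega\in(\M\ot\N)_*$, consider the bilinear form
\[
\beta_\omega(\Phi,u)=\langle\chi(\Phi)(u),\omega\rangle ,
\]
which has norm at most $\|\omega\|$. If $\omega=\rho\otimes\tau$, it is $w^*$-continuous in $\Phi$ by \eqref{formula}. The same follows for every $\omega$, since product functionals have dense span and norm limits of $w^*$-continuous functionals are $w^*$-continuous. Thus $\chi^*$ maps the generators of the predual of $\CB(\M\ot\N)$, and hence that whole predual, into the predual of $\CB(\M)$.

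(iv) If $\Phi$ is normal, then $\beta_{\rho\otimes\tau}(\Phi,\cdot)=\rho\circ\Phi\circ L_\tau$ is normal. By the same approximation, so is every $\beta_\omega(\Phi,\cdot)$.
\end{proof}

\section{Discussion of the construction}

The entrywise formula is old \cite{EK,ER88,MNW}. In \cite[Thm.~4.4]{N} it is applied to a Wittstock extension of $\Phi$ and shown to agree with the amplification, after the latter has been constructed by duality. Taking it as the definition shows that admissibility is needed only in Proposition \ref{fubini}. For arbitrary dual operator spaces, the same proof gives a map $\CB(\M)\to\CB(\F(\M,\N))$ with (AAC) and (i)--(iv).

The closest predecessor of our proof of Proposition \ref{fubini} is the proof of the commutation theorem by Rieffel and van Daele \cite{RvD}; see also \cite[\S IV.5]{Ta}. From it we take the real subspace $E$, the use of commutation to make inner products real, and the view of a vector in $H\otimes K$ as a conjugate-linear operator. The projections onto $E$ and $iE$ are the starting point of their approach to modular theory \cite{RvD2}. That $(p-q)^2$ commutes with $p$ and $q$ belongs to the classical theory of two subspaces \cite{H}.

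The proof of Rieffel and van Daele has four parts:
\begin{enumerate}
\item a reduction to algebras with cyclic vectors;
\item the density of $\M_{\rm sa}\xi+i\M'_{\rm sa}\xi$ for a cyclic vector $\xi$;
\item a lemma transferring such density to tensor products of real subspaces;
\item a converse to the second part, which recovers a commutant from density.
\end{enumerate}
Lemma \ref{trace} takes the place of the third part, and the other three are not needed. The reason is that we compare $x$ and $y$ directly at an arbitrary product vector. We never approximate $x(\xi\otimes\eta)$ by means of elementary tensors, so we never have to identify $E^\perp$ in terms of $\N'$. We are not aware of an earlier occurrence of this trace argument. The commutation theorem itself comes out as a consequence:
\[
\M'\ot\N'\subseteq(\M\ot\N)'\subseteq\F(\M',\N')=\M'\ot\N'.
\]

\section{The algebraic characterization of normality}

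Write $\Phi\otimes\id_\N=\chi(\Phi)$. Exchanging the factors gives, for $\Psi\in\CB(\N)$, a map $\id_\M\otimes\Psi$ with $R_\rho\circ(\id_\M\otimes\Psi)=\Psi\circ R_\rho$.

For a von Neumann algebra $\M$, let $\dec(\M)$ be the supremum of the cardinalities of its orthogonal families of non-zero projections. A cardinal is \emph{non-measurable} if the power set of a set of that size carries no countably additive probability measure vanishing on singletons. This property passes to smaller cardinals.

The next theorem is proved in \cite[Thm.~5.4]{N}, by means of spiral nebulas, under the stronger assumptions that $\N$ is properly infinite and $\dec(\M\ot\N)$ is non-measurable. A single diagonal operator suffices.

\begin{theorem}
Let $\M$ and $\N$ be von Neumann algebras, with $\dec(\M)$ non-measurable and $\N$ infinite-dimensional. Let $\Phi\in\CB(\M)$. If $\Phi\otimes\id_\N$ commutes with $\id_\M\otimes\Psi$ for every $\Psi\in\CB(\N)$, then $\Phi$ is normal.
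\end{theorem}

We use the standard fact that a bounded functional $\varphi$ on a von Neumann algebra is normal if $\varphi(\sum p_j)=\sum\varphi(p_j)$ for every orthogonal family of projections \cite[Cor.~III.3.11]{Ta}. The passage from sequential continuity to normality is known \cite{N2}, and we include its proof.

\begin{proof}
Choose non-zero orthogonal projections $f_1,f_2,\ldots$ in $\N$ and vector states $\tau_n$ with $\tau_n(f_n)=1$. For a free ultrafilter $\mathcal U$ on $\mathbb N$, define $\Psi\in\CB(\N)$ by $\Psi(b)=\lim_{\mathcal U}\tau_n(b)\,1$. Testing against product functionals gives
\[
(\id_\M\otimes\Psi)(v)=\Big(w^*\text{-}\lim_{\mathcal U}L_{\tau_n}(v)\Big)\otimes1
\qquad(v\in\M\ot\N).
\]
Let $(a_n)$ be a $w^*$-null sequence in $\M$. It is bounded, so $u=\sum_n a_n\otimes f_n$ lies in $\M\ot\N$. Since $L_{\tau_n}(u)=a_n$, we have $(\id_\M\otimes\Psi)(u)=0$. The hypothesis and \eqref{key} give
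\[
0=(\id_\M\otimes\Psi)(\chi(\Phi)(u))=\Big(w^*\text{-}\lim_{\mathcal U}\Phi(a_n)\Big)\otimes1 .
\]
As $\mathcal U$ was arbitrary, $\Phi$ is sequentially $w^*$-continuous.

Now let $\varphi=\rho\circ\Phi$ with $\rho\in\M_*$, and let $(p_j)_{j\in I}$ be an orthogonal family of non-zero projections in $\M$. Then $\sum_j|\varphi(p_j)|\le\|\varphi\|$. By sequential continuity,
\[
\mu(J)=\varphi\Big(\sum_{j\in J}p_j\Big)-\sum_{j\in J}\varphi(p_j)\qquad(J\subseteq I)
\]
is a countably additive complex measure. Its total variation is finite and vanishes on singletons. Since $|I|\le\dec(\M)$, it follows that $\mu=0$. Hence $\varphi$ is normal for every $\rho$, and so $\Phi$ is normal.
\end{proof}

The assumption on $\N$ cannot be weakened. If $\N$ is finite-dimensional, then $\M\ot\N$ is spanned by elementary tensors, and the two amplifications always commute by (AAC).

\end{document}
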